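\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\e}{\epsilon}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cE}{\mathcal{E}}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem*{prop*}{Proposition}
\theoremstyle{definition}
\newtheorem{rem}{Remark}
\newtheorem{ass}{Assumption}

\begin{document}

\title{The optimal constant in the passage from the Lifshitz tail to the quenched survival asymptotics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the almost sure decay of the survival probability of a Brownian motion or a random walk in a nonnegative stationary potential $V$. Starting from a Lifshitz tail with exponent $L$, Fukushima obtained upper and lower bounds whose exponents differ by an unspecified factor. We prove that this factor can be taken to be one, and that the Lifshitz tail is equivalent to the quenched asymptotics, if the potential decorrelates faster than any power and $\sqrt V$ (on the lattice, $\log(1+V)$) has all moments of order less than $d$. Both conditions are optimal. In fact, under a moment of order $m$ and decorrelation at rate $r^{-\beta}$, the best possible factor is
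\[
 \Bigl(\frac{d}{m\wedge d}+\frac{d}{(m\wedge 1)\beta}\Bigr)^{1/L}
\]
in every dimension. Applications include Poissonian, perturbed lattice and determinantal traps.
\end{abstract}

\section{Introduction and main results}\label{intro}
Let $\X$ be $\R^d$ or $\Z^d$, and let $(X_t,P_x)$ be the Brownian motion or the continuous time simple random walk with generator $\kappa\Delta$, $\kappa>0$. When the particle is killed at a random rate $V_\omega\ge0$, it is still alive at time $t$ with probability
\[
 u_\omega(t,x)=E_x\Bigl[\exp\Bigl\{-\int_0^tV_\omega(X_s)\,ds\Bigr\}\Bigr].
\]
The decay of $u_\omega$ is governed by the low lying spectrum of $H_\omega=-\kappa\Delta+V_\omega$. Suppose that the integrated density of states $N$ of $H_\omega$ has a Lifshitz tail,
\begin{equation}\label{lif}
 \log N(\lambda)\sim-\phi(1/\lambda)\quad\text{as }\lambda\downarrow0,
\end{equation}
where $\phi$ is regularly varying with index $L>0$. Let $\psi$ be an asymptotic inverse of $\phi$, which we take to be continuous and strictly increasing (see \cite{BGT87}), and put
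\[
 \rho_\omega(t,x)=-\frac{\psi(d\log t)}{t}\log u_\omega(t,x).
\]
Fukushima \cite{Fuk09b} proved that almost surely
\begin{equation}\label{old}
 1\le\liminf_{t\to\infty}\rho_\omega(t,x)\le\limsup_{t\to\infty}\rho_\omega(t,x)\le c_1
\end{equation}
for some $c_1>1$. The last inequality was obtained for potentials with a stretched exponential moment and stretched exponential decay of correlations.

In this article we find the best value of $c_1$ as a function of the available moments and the rate of decorrelation. In particular we identify when it equals one. Our basic estimates need no assumption on the shape of $N$, so they also lead back from $u_\omega$ to $N$.

We write $|x|$ for the supremum norm and set $Q_R=(-R,R)^d\cap\X$. The volume $|U|$ and integrals over $\X$ refer to the Lebesgue or the counting measure.

\begin{ass}\label{Kato}
The field $V_\omega$ is nonnegative, measurable, and stationary under the shifts of $\Z^d$. Almost surely it is finite if $\X=\Z^d$, and lies in the local Kato class if $\X=\R^d$.
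\end{ass}

Let $\lambda_1(U)$ be the principal eigenvalue of $H_\omega$ on functions vanishing outside $U$, and let $\cN(\lambda,U)$ be the number of these Dirichlet eigenvalues in $[0,\lambda]$. The cubes $j+Q_R$, $j\in2R\Z^d$, are disjoint, and on the lattice they are not adjacent. Hence superadditivity gives
\begin{equation}\label{ids}
 N(\lambda):=\lim_{R\to\infty}\frac{\E[\cN(\lambda,Q_R)]}{(2R)^d}=\sup_{R\in\N}\frac{\E[\cN(\lambda,Q_R)]}{(2R)^d}.
\end{equation}
We express the results through the quantile function
\[
 \mu(s)=\inf\{\lambda\ge0:N(\lambda)\ge e^{-s}\},
\]
which is nonincreasing, and finite for large $s$. Under \eqref{lif} we have $\mu(s)\sim1/\psi(s)$. The upper bound is a quantitative form of Theorem~1 in \cite{Fuk09b}.

\begin{thm}\label{upper}
Under Assumption~\ref{Kato}, almost surely, for every $x\in\X$ and all large $t$,
\[
 u_\omega(t,x)\le t^d\exp\bigl\{-t\,\mu\bigl(d\log t+(d+3)\log\log t\bigr)\bigr\}.
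\]
\end{thm}

For the lower bound we use two further hypotheses.

\begin{ass}\label{moment}(\emph{Moment of order $m>0$})
\[
 \E\Bigl[\Bigl(\int_{[0,1]^d}V_\omega\Bigr)^{m/2}\Bigr]<\infty\ \text{ if }\X=\R^d,\qquad
 \E\bigl[(\log(1+V_\omega(0)))^m\bigr]<\infty\ \text{ if }\X=\Z^d.
\]
\end{ass}

\begin{ass}\label{corr}(\emph{Decorrelation at rate $a(r)$})
There is $\eta>0$ such that for every large integer $r$ there is a potential $V^r_\omega$, jointly stationary with $V_\omega$ and satisfying Assumption~\ref{Kato}, with the following properties. Write $\lambda_1^r$ for its principal Dirichlet eigenvalue.
\begin{enumerate}
\item[(a)] $\P\bigl(\|V_\omega-V_\omega^r\|_{L^\infty(Q_r)}>r^{-\eta}\bigr)\le a(r)$.
\item[(b)] For $\lambda>0$, integers $1\le\ell\le r$, $n\ge2$, and distinct $z_1,\dots,z_n\in4r\Z^d$, the events $A_j=\{\lambda_1^r(z_j+Q_\ell)>\lambda\}$ satisfy
\[
 \P\Bigl(\bigcap_{1\le j\le n}A_j\Bigr)\le\P(A_1)\,\P\Bigl(\bigcap_{2\le j\le n}A_j\Bigr)+a(r).
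\]
\end{enumerate}
\end{ass}

One may take $V_\omega^r=V_\omega$ if the potential is \emph{strongly mixing at rate $a$}. By this we mean that $|\P(A\cap B)-\P(A)\P(B)|\le a(r)$ whenever $A$ is determined by $V_\omega$ on $Q_r$ and $B$ by $V_\omega$ off $Q_{2r}$. The freedom to approximate lets us also treat traps with slowly decaying tails.

For $m\in(0,\infty)$ and $\beta\in(0,\infty]$, define $d_*\in(0,d]$ by
\begin{equation}\label{dstar}
 \frac1{d_*}=\frac1{m\wedge d}+\frac1{(m\wedge1)\beta}.
\end{equation}

\begin{thm}\label{lower}
Suppose that Assumptions~\ref{Kato}--\ref{corr} hold.
\begin{enumerate}
\item[\rm(i)] Let $a(r)=O(r^{-\beta})$ with $0<\beta<\infty$. For each $\theta\in(0,d_*)$ there is $\delta>0$ such that almost surely, for every $x$ and all large $t$,
\[
 u_\omega(t,x)\ge\exp\bigl\{-t\,\mu(\theta\log t)-t^{1-\delta}\bigr\}.
\]
\item[\rm(ii)] Let $m\ge d$ and $a(r)=O(\exp\{-r^\gamma\})$ with $\gamma>0$. For each $K>0$ there is $C_K$ such that almost surely, for every $x$ and all large $t$,
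\[
 u_\omega(t,x)\ge\exp\bigl\{-t\,\mu(d\log t-C_K\log\log t)-t(\log t)^{-K}\bigr\}.
\]
\end{enumerate}
\end{thm}

The next theorem is the sharp form of \eqref{old}. It does not assume \eqref{lif}. Given any regularly varying $\phi$ with index $L>0$, let
\[
 \underline c=\liminf_{\lambda\downarrow0}\frac{-\log N(\lambda)}{\phi(1/\lambda)},\qquad
 \overline c=\limsup_{\lambda\downarrow0}\frac{-\log N(\lambda)}{\phi(1/\lambda)},
\]
with values in $[0,\infty]$.

\begin{thm}\label{main}
Suppose that Assumptions~\ref{Kato}--\ref{corr} hold with $a(r)=O(r^{-\beta})$. Then almost surely, for every $x$,
\begin{equation}\label{sandwich}
\begin{split}
 \underline c^{\,1/L}&\le\liminf_{t\to\infty}\rho_\omega(t,x)\le(\underline c\,d/d_*)^{1/L},\\
 \overline c^{\,1/L}&\le\limsup_{t\to\infty}\rho_\omega(t,x)\le(\overline c\,d/d_*)^{1/L}.
\end{split}
\end{equation}
If the assumptions hold for every $m<d$ and every $\beta<\infty$, then the lower and upper limits equal $\underline c^{\,1/L}$ and $\overline c^{\,1/L}$. In that case the Lifshitz tail \eqref{lif} holds if and only if
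\begin{equation}\label{sharp}
 \P\text{-a.s.}\quad u_\omega(t,x)=\exp\Bigl\{-(1+o(1))\frac{t}{\psi(d\log t)}\Bigr\}\quad\text{as }t\to\infty.
\end{equation}
\end{thm}

Thus \eqref{old} holds with $c_1=(d/d_*)^{1/L}$. This constant cannot be lowered for any choice of the parameters.

\begin{thm}\label{optimal}
Let $\X=\R^d$ or $\Z^d$, $d\ge1$, $m\in(0,\infty)$ and $\beta\in(0,\infty]$, and let $\phi$ be regularly varying with index $L>0$. There is an ergodic, locally bounded potential that satisfies Assumptions~\ref{Kato} and~\ref{moment} and \eqref{lif}, is strongly mixing at rate $O(r^{-\beta})$, and obeys
\[
 \P\text{-a.s.}\quad\lim_{t\to\infty}\rho_\omega(t,x)=(d/d_*)^{1/L}.
\]
If $\beta=\infty$, the mixing rate is $O(\exp\{-r^\gamma\})$ for some $\gamma>0$. If $m\ge d$, the potential is bounded.
\end{thm}

Note that $d_*=d$ only when $m\ge d$ and $\beta=\infty$. So \eqref{sharp} can fail under any fixed polynomial mixing rate, even for bounded potentials. It can also fail under any fixed moment of order $m<d$, even with stretched exponential mixing.

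\begin{rem}\label{second}
Theorems~\ref{upper} and~\ref{lower}(ii) also transfer lower order terms. Suppose that $-\log N(\lambda)=b_0\lambda^{-L}+(b_1+o(1))\lambda^{-L'}$ with $b_0>0$ and $0<L'<L$. Inverting this expansion gives, under the hypotheses of Theorem~\ref{lower}(ii),
\[
 -\frac{\log u_\omega(t,x)}{t}=\Bigl(\frac{b_0}{d\log t}\Bigr)^{1/L}
 \Bigl(1+\frac{b_1+o(1)}{L\,b_0^{L'/L}}(d\log t)^{L'/L-1}\Bigr).
\]
\end{rem}

\begin{rem}
The moment condition of \cite{Fuk09b} implies Assumption~\ref{moment} for all $m$. The correlation condition there is a two-sided inequality of the type (b), with a stretched exponential rate, for Neumann instead of Dirichlet eigenvalues. Both versions follow from strong mixing at such a rate, and the two models of that paper satisfy ours (Section~\ref{traps}). We do not know whether the Neumann version alone implies \eqref{sharp}.
\end{rem}

We close the introduction with a comparison to earlier work. Exact quenched constants were known for particular potentials. Sznitman \cite{Szn93,Szn98} treated Poissonian obstacles, Antal \cite{Ant95} Bernoulli traps, and Biskup and K\"onig \cite{BK01a} i.i.d.\ potentials under a scaling assumption. Fukushima \cite{Fuk11} found two terms for heavy tailed Poissonian potentials. Kaleta and Pietruska-Pa{\l}uba \cite{KP20} extended the upper bound of \cite{Fuk09b} to L\'evy processes in Poissonian potentials, and proved the lower bound there directly from the Poisson structure. That high barriers can change the constant was discovered by Biskup and K\"onig \cite{BK01b} for i.i.d.\ potentials on $\Z$. Their screening effect corresponds to $d=1$ and $\beta=\infty$, where $d_*=m\wedge1$. Moments of order $d$ are also familiar from shape theorems \cite{Boi90,Mou12}.

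As for the method, the proof of Theorem~\ref{upper} is that of \cite{Fuk09b}, with the errors recorded. The lower bound follows the usual strategy of travelling to a favorable box and staying there, with three changes. First, we find a box with a small Dirichlet eigenvalue directly from $N$. This avoids the passage from Neumann to Dirichlet conditions, where the constant is lost in \cite{Fuk09b}. The tool is the classical IMS localization formula \cite{CFKS87}; partitions of unity of this kind were used for upper bounds on $u_\omega$ in \cite{GK00,BK01a}. Second, the particle crosses each unit cell at a speed adapted to the potential in that cell. Third, we control the cost of reaching all candidate boxes at once by Kolmogorov's chaining argument. This explains \eqref{dstar}: to see an event of probability $p$ one inspects $1/p$ boxes with spacing $p^{-1/\beta}$, and each of them can be reached at a cost of about $p^{-1/d_*}$, which has to be less than $t$.

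Below, $c$ and $C$ denote positive constants that may change from line to line. They do not depend on $\omega$, on time, or on the spatial scales.

\section{Proof of the upper bound}
Let $\Psi(\vartheta)=\kappa\vartheta^2$ if $\X=\R^d$, and $\Psi(\vartheta)=2\kappa(\cosh\vartheta-1)$ if $\X=\Z^d$. Let $\tau_w$ be the first time at which $|X_s-X_0|\ge w$. For each coordinate $i$ and each $\vartheta>0$, the processes $\exp\{\pm\vartheta(X^i_s-X^i_0)-s\Psi(\vartheta)\}$ are martingales. Optional stopping yields
\begin{equation}\label{exit}
 E_x\bigl[e^{-\Psi(\vartheta)\tau_w}\bigr]\le2d\,e^{-\vartheta w},\qquad
 P_x(\tau_w\le t)\le2d\,e^{-w+\Psi(1)t}.
\end{equation}
Split the expectation defining $u_\omega$ according to whether the path leaves $Q_R$. If it does not, use the Markov property at time $1$, the Cauchy--Schwarz inequality and the spectral theorem. Since the free kernel at time $1$ has finite $L^2$ norm, we get for $t\ge1$ and $x\in Q_R$
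\begin{equation}\label{spec}
 u_\omega(t,x)\le CR^{d/2}e^{-(t-1)\lambda_1(Q_R)}+2d\,e^{-R+|x|+\Psi(1)t}.
\end{equation}
On the other hand, \eqref{ids} implies
\begin{equation}\label{first}
 \P(\lambda_1(Q_R)\le\lambda)\le(2R)^dN(\lambda),\qquad R\in\N.
\end{equation}
Take $R_k=k2^k$ and $s_k=d\log R_k+2\log k$. Letting $\lambda$ increase to $\mu(s_k)$ in \eqref{first}, we obtain
\[
 \P\bigl(\lambda_1(Q_{R_k})<\mu(s_k)\bigr)\le2^dk^{-2}.
\]
By the Borel--Cantelli lemma, almost surely $\lambda_1(Q_{R_k})\ge\mu(s_k)$ for all large $k$.

Now let $2^{k-1}\le t\le2^k$ with $k$ large, and use \eqref{spec} with $R=R_k$. We have $s_k\le d\log t+(d+3)\log\log t$. The last term of \eqref{spec} is at most $e^{-kt/2}$, which is negligible because $\mu$ is bounded near infinity. Theorem~\ref{upper} follows.\qed

\section{Proof of the lower bound}
We first turn a lower bound on $N$ into a statement about one Dirichlet eigenvalue. Put $c_0=\kappa d\pi^2/4$.

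\begin{lem}\label{ims}
For $\lambda\ge0$, $\ell\in\N$ and $\lambda'=\lambda+c_0\ell^{-2}$,
\[
 N(\lambda)\le C(1+\lambda')^{d/2}\,\P(\lambda_1(Q_\ell)\le\lambda').
\]
\end{lem}
\begin{proof}
For $j\in\ell\Z^d$ let
\[
 \chi_j(y)=1_{j+Q_\ell}(y)\prod_{i=1}^d\cos\frac{\pi(y_i-j_i)}{2\ell},
\]
so that $\sum_j\chi_j^2=1$. Let $\cE$ be the quadratic form of $H_\omega$, and let $f$ be real. Expanding the squares gives
\[
 \sum_j\cE(\chi_jf)-\cE(f)=
 \begin{cases}
 \kappa\int f^2\sum_j\|\nabla\chi_j\|^2&\text{on }\R^d,\\[3pt]
 \kappa\sum_{\{y,y'\}}f(y)f(y')\sum_j(\chi_j(y)-\chi_j(y'))^2&\text{on }\Z^d,
 \end{cases}
\]
where $\|\cdot\|$ is the Euclidean norm and $\{y,y'\}$ runs over the edges. The sum over $j$ on the right equals $d\pi^2/(4\ell^2)$ in the first case, and is at most $\pi^2/(4\ell^2)$ in the second. In both cases the right hand side is at most $c_0\ell^{-2}\|f\|_2^2$.

The map $f\mapsto(\chi_jf)_j$ is an isometry of $L^2(Q_R)$ into $\bigoplus_jL^2(j+Q_\ell)$ that respects the Dirichlet form domains. Here $j$ runs over the at most $(2R/\ell+3)^d$ points for which $j+Q_\ell$ meets $Q_R$. By the min-max principle,
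\[
 \cN(\lambda,Q_R)\le\sum_j\cN(\lambda',j+Q_\ell).
\]
Taking expectations and letting $R\to\infty$, we get $N(\lambda)\le\ell^{-d}\,\E[\cN(\lambda',Q_\ell)]$. Finally, $\cN(\lambda',Q_\ell)$ vanishes unless $\lambda_1(Q_\ell)\le\lambda'$, and it is at most $C\ell^d(1+\lambda')^{d/2}$ by comparison with the free Laplacian.
\end{proof}

For positive integers $n$ and $\ell\le r$, our candidate boxes are $z+Q_\ell$ with
\[
 z\in G:=4r\{0,1,\dots,n-1\}^d.
\]

\begin{lem}\label{box}
Let $s$ and $r$ be large. The probability that
\begin{equation}\label{good}
 \min_{z\in G}\lambda_1(z+Q_\ell)\le\mu(s)+(c_0+1)\ell^{-2}+2r^{-\eta}
\end{equation}
fails is at most $\exp\{-cn^de^{-s}+n^da(r)\}+2n^da(r)$.
\end{lem}
\begin{proof}
Let $\lambda'=\mu(s)+(c_0+1)\ell^{-2}$, which is bounded uniformly in large $s$. Since $N(\mu(s)+\ell^{-2})\ge e^{-s}$, Lemma~\ref{ims} gives $\P(\lambda_1(Q_\ell)\le\lambda')\ge ce^{-s}$. Put
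\[
 A_z=\{\lambda_1^r(z+Q_\ell)>\lambda'+r^{-\eta}\}.
\]
By Assumption~\ref{corr}(a), $\P(A_z)\le1-ce^{-s}+a(r)$. Iterating (b), we find
\begin{equation}\label{iterate}
 \P\Bigl(\bigcap_{z\in G}A_z\Bigr)\le\P(A_0)^{n^d}+n^da(r).
\end{equation}
If \eqref{good} fails, then either all the $A_z$ occur, or $\|V_\omega-V_\omega^r\|_{L^\infty(z+Q_r)}>r^{-\eta}$ for some $z\in G$. The latter has probability at most $n^da(r)$.
\end{proof}

Next we measure the cost of travelling. For $z\in\Z^d$ let $I(z)=\int_{z+Q_3}V_\omega$ and
\[
 \xi(z)=\begin{cases}1+\sqrt{I(z)}&\text{if }\X=\R^d,\\ 1+\log(1+I(z))&\text{if }\X=\Z^d.\end{cases}
\]
Assumption~\ref{moment} is equivalent to $\E[\xi(0)^m]<\infty$. Let $D(y,z)$ be the minimum of $\sum_{i=0}^q\xi(z_i)$ over all nearest neighbor paths $y=z_0,\dots,z_q=z$ in $\Z^d$. Then $D$ satisfies the triangle inequality, and
\begin{equation}\label{Dmom}
 \E[D(y,z)^m]\le C(1+|y-z|)^{m\vee1}.
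\end{equation}
To see this, fix a shortest path, and use Minkowski's inequality if $m\ge1$ and the subadditivity of $v\mapsto v^m$ if $m<1$. Define
\[
 M=\max\{D(0,y):y\in\Z^d,\ |y-z|\le\ell\text{ for some }z\in G\}.
\]

\begin{lem}\label{chain}
$\E[M^m]\le C\ell^d(\log2n)^{m+1}\,n^{m\vee d}\,r^{m\vee1}$.
\end{lem}
\begin{proof}
Let $J=\lceil\log_2n\rceil$ and $G_i=G\cap2^{i+2}r\Z^d$, so that $G_0=G$ and $G_J=\{0\}$. For $i<J$ and $z\in G_i$, let $\pi_i(z)\in G_{i+1}$ be obtained by rounding each coordinate down. Set
\[
 M_i=\max_{z\in G_i}D(\pi_i(z),z)\quad(0\le i<J),\qquad
 M_J=\max_{z\in G}\max_{|y-z|\le\ell}D(z,y).
\]
The triangle inequality gives $M\le\sum_{i=0}^JM_i$. We bound each maximum of $m$-th powers by the corresponding sum and apply \eqref{Dmom}. For $i<J$ we have $1\le2^i\le n$, and therefore
\[
 \E[M_i^m]\le C(n/2^i)^d(2^ir)^{m\vee1}\le Cn^{m\vee d}r^{m\vee1}.
\]
Similarly $\E[M_J^m]\le Cn^d\ell^dr^{m\vee1}$, because $\ell\le r$. Now use $M^m\le(J+1)^m\sum_iM_i^m$.
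\end{proof}

The following lemma shows that $D$ does bound the cost of a journey. Let $B_y=(y+[0,1)^d)\cap\X$ for $y\in\Z^d$. These cells have unit volume.

\begin{lem}\label{travel}
Almost surely, for every $x\in\X$ there is $C_{\omega,x}<\infty$ with the following property. For each $y\in\Z^d$ and each measurable $F\subset B_y$ with $|F|>0$, there is a time $\sigma\in[1,1+D(0,y)]$ such that
\[
 E_x\Bigl[\exp\Bigl\{-\int_0^\sigma V_\omega(X_s)\,ds\Bigr\};X_\sigma\in F\Bigr]
 \ge\exp\Bigl\{-C_{\omega,x}-C\frac{D(0,y)}{|F|}\Bigr\}.
\]
\end{lem}
\begin{proof}
Let $p$ be the transition kernel of $X$, and $p_\omega$ that of the killed process. We write $\mathbf E$ for averages over auxiliary random variables, with $\omega$ fixed.

\emph{One step.} Let $z,z'\in\Z^d$ be equal or adjacent. Let $Y$ and $Y'$ be independent and uniform on $B_z$ and on a set $F'\subset B_{z'}$. We claim that for a suitable $s=s(z)\in(0,1]$,
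\begin{equation}\label{step}
 \mathbf E[\log p_\omega(s,Y,Y')]\ge-C\xi(z)/|F'|.
\end{equation}
On $\Z^d$ take $s=1/(1+I(z))$. Keeping only the paths with at most one jump gives
\[
 p_\omega(s,z,z')\ge(1\wedge\kappa s)\,e^{-s(2d\kappa+I(z))},
\]
and \eqref{step} follows.

On $\R^d$ take $s=1/\xi(z)$. Let $b$ be an independent bridge of $X$ from $0$ to $0$ of duration $s$. Then $p_\omega(s,Y,Y')$ is $p(s,Y,Y')$ times the average over $b$ of $\exp\{-\int_0^sV_\omega(Z_v)\,dv\}$, where
\[
 Z_v=(1-v/s)Y+(v/s)Y'+b_v.
\]
We have $p(s,Y,Y')\ge ce^{-C/s}$. By scaling, the event $S=\{\sup_v|b_v|<1\}$ has probability at least $c$. Restricting to $S$ and applying Jensen's inequality, we get
\[
 \mathbf E[\log p_\omega(s,Y,Y')]\ge-\frac Cs-\int_0^s\mathbf E[V_\omega(Z_v)\mid S]\,dv.
\]
On $S$, the point $Z_v$ lies in $z+Q_3$. Given $b$, it has a density bounded by $2^d/|F'|$, because one of the weights $1-v/s$ and $v/s$ is at least $1/2$. So the integral is at most $2^dsI(z)/|F'|\le2^d\xi(z)/|F'|$, which proves \eqref{step}.

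\emph{The initial step.} If $Y_0$ is uniform on $B_0$, then $\mathbf E[\log p_\omega(1,x,Y_0)]>-\infty$. This is clear on $\Z^d$. On $\R^d$ we argue as above with $s=1$. On $S$, the bridge from $x$ to $Y_0$ stays in $U=Q_{|x|+3}$. The law of this bridge has the bounded density $1_{B_0}(X_1)/p(1,x,X_1)$ with respect to $P_x$. It is therefore enough that
\[
 E_x\Bigl[\int_0^1(V_\omega1_U)(X_v)\,dv\Bigr]<\infty,
\]
and this holds because $V_\omega1_U$ is in the Kato class (see \cite{AS82}).

\emph{Concatenation.} Let $0=z_0,\dots,z_q=y$ be a path attaining $D(0,y)$. Put $\sigma=1+\sum_{i=0}^qs(z_i)$, which is at most $1+D(0,y)$ since $\xi\ge1$. Take independent points $Y_i$, uniform on $B_{z_i}$ for $0\le i\le q$ and on $F$ for $i=q+1$. By the Markov property, the expectation in the lemma is at least
\[
 |F|\;\mathbf E\Bigl[p_\omega(1,x,Y_0)\prod_{i=0}^qp_\omega(s(z_i),Y_i,Y_{i+1})\Bigr].
\]
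Jensen's inequality, \eqref{step} and $\log|F|\ge-1/|F|$ complete the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{lower}]
Suppose that \eqref{good} holds. Let $U=z+Q_\ell$ be a box attaining the minimum, and put $\lambda=\lambda_1(U)\le C$. Let $f\ge0$ be the normalized principal eigenfunction. Applying the Dirichlet semigroup for one unit of time gives $\|f\|_\infty\le Ce^\lambda\le C$.

The set $\{f^2\ge1/(2|U|)\}$ carries at least half of $\int f^2$, so it has volume at least $c$. Hence there are $y$ with $|y-z|\le\ell$ and a set $F\subset B_y$ such that
\[
 |F|\ge c\ell^{-d},\qquad f\ge c\ell^{-d/2}\ \text{ on }F.
\]
For $0\le t'\le t$ and almost every $w\in F$, killing the particle outside $U$ gives
\[
 u_\omega(t',w)\ge e^{-t'\lambda}f(w)/\|f\|_\infty\ge c\ell^{-d/2}e^{-t\lambda}.
\]
By the Markov property at the time $\sigma$ of Lemma~\ref{travel}, it follows that
\begin{equation}\label{det}
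 u_\omega(t,x)\ge\exp\{-t\lambda-C_{\omega,x}-C\ell^dM\}\qquad\text{for }t\ge1+M.
\end{equation}

We now let $n$ and $\ell\le r$ depend on an integer $k$, and put $s=d\log n-2\log k$. Our choices will satisfy
\begin{equation}\label{constraints}
 s\to\infty,\qquad r\to\infty,\qquad\log n=O(k),\qquad n^da(r)=O(k^{-2}).
\end{equation}
As $n^de^{-s}=k^2$, the probabilities in Lemma~\ref{box} are then summable in $k$. By Lemma~\ref{chain} and Markov's inequality, so are the probabilities that $\ell^dM>T_k$, where
\[
 T_k=k^{1+3/m}\,\ell^{d+d/m}\,n^{d/(m\wedge d)}\,r^{1/(m\wedge1)}.
\]
Suppose also that $T_k=o(2^k)$. Then the Borel--Cantelli lemma and \eqref{det} show that almost surely, for large $k$ and $2^{k-1}\le t\le2^k$,
\begin{equation}\label{final}
 -\frac1t\log u_\omega(t,x)\le\mu(s)+C\bigl(\ell^{-2}+r^{-\eta}+2^{-k}T_k\bigr).
\end{equation}

For (i), take
\[
 n=\bigl\lceil(k^22^{\theta k})^{1/d}\bigr\rceil,\qquad
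 r=\bigl\lceil(k^2n^d)^{1/\beta}\bigr\rceil,\qquad
 \ell=\lceil2^{\e k}\rceil,
\]
where $0<\e<\theta/\beta$ is so small that $\theta':=\theta/d_*+\e(d+d/m)<1$. Then \eqref{constraints} holds, $s\ge\theta\log t$, and $T_k=2^{(\theta'+o(1))k}$ by \eqref{dstar}. The error terms in \eqref{final} are bounded by a negative power of $t$, which proves (i).

For (ii) we may assume $m=d$. Take
\[
 \ell=\lceil k^{K+1}\rceil,\qquad r=\lceil k^b\rceil,\qquad n=\lceil2^kk^{-b'}\rceil,
\]
with $b=\max\{K+1,(K+1)/\eta,2/\gamma\}$. Then \eqref{constraints} holds. Moreover $T_k\le k^{b''}n$ for large $k$, where $b''$ does not depend on $b'$. Choose $b'=b''+K+1$. The error terms in \eqref{final} are now $O(k^{-K-1})$, and $s\ge d\log t-(db'+2)\log k$. This proves (ii).
\end{proof}

\begin{rem}
If Assumption~\ref{corr}(b) is known only for two boxes, Chebyshev's inequality replaces the right hand side of \eqref{iterate} by $1/(n^dq)+a(r)/q^2$, where $q=1-\P(A_0)$. The proof then works with $r$ chosen so that $n^{2d}a(r)=O(k^{-2})$, that is, with $\beta/2$ in place of $\beta$. Thus two boxes suffice for the equivalence of \eqref{lif} and \eqref{sharp}.
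\end{rem}

\begin{proof}[Proof of Theorem~\ref{main}]
We first show that
\begin{equation}\label{invert}
 \liminf_{s\to\infty}\psi(s)\mu(s)=\underline c^{\,1/L},\qquad
 \limsup_{s\to\infty}\psi(s)\mu(s)=\overline c^{\,1/L}.
\end{equation}
Fix $b\in(0,\infty)$ and put $\lambda_s=b^{1/L}/\psi(s)$. As $s\to\infty$, the number $\lambda_s$ decreases continuously to $0$, and $s\sim b\,\phi(1/\lambda_s)$. By the definition of $\mu$,
\[
 \mu(s)<\lambda_s\ \Longrightarrow\ -\log N(\lambda_s)\le s\ \Longrightarrow\ \mu(s)\le\lambda_s.
\]
Hence $\limsup\psi\mu<b^{1/L}$ implies $\overline c\le b$, and $\overline c<b$ implies $\limsup\psi\mu\le b^{1/L}$. The same implications hold for the lower limits. Since $b$ is arbitrary, \eqref{invert} follows.

Let $0<\theta<d_*$ and $\theta'>d$. By Theorems~\ref{upper} and~\ref{lower}(i), there is $\delta>0$ such that almost surely, for large $t$,
\[
 \mu(\theta'\log t)-t^{-\delta}\le-\frac1t\log u_\omega(t,x)\le\mu(\theta\log t)+t^{-\delta}.
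\]
Multiply by $\psi(d\log t)$, and use \eqref{invert} and the fact that $\psi$ is regularly varying with index $1/L$. Letting $\theta\uparrow d_*$ and $\theta'\downarrow d$ along sequences gives \eqref{sandwich}. The remaining assertions follow because $d_*\to d$ as $m\uparrow d$ and $\beta\to\infty$.
\end{proof}

\section{Examples}
We first verify the hypotheses for three standard families of traps. We then construct the potentials of Theorem~\ref{optimal}.

\subsection{Poissonian, perturbed lattice and determinantal traps}\label{traps}
Let $\X=\R^d$ and
\[
 V_\omega(x)=\sum_iW(x-\omega_i),\qquad0\le W(x)\le C(1+|x|)^{-\alpha},\quad\alpha>d,
\]
with $W$ measurable. We assume that $\{\omega_i\}$ is one of the following:
\begin{enumerate}
\item[(1)] a homogeneous Poisson point process;
\item[(2)] the lattice $\Z^d$ perturbed by i.i.d.\ displacements with an arbitrary law;
\item[(3)] a stationary determinantal process generated by a locally trace class positive contraction of $L^2(\R^d)$.
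\end{enumerate}

\begin{prop*}
These potentials satisfy Assumption~\ref{Kato}, Assumption~\ref{moment} for every $m$, and Assumption~\ref{corr} with $a(r)=e^{-\sqrt r}$. In particular, Theorem~\ref{lower}(ii) applies, and \eqref{lif} is equivalent to \eqref{sharp}.
\end{prop*}
\begin{proof}
The intensity measure $\nu$ is $\Z^d$-periodic and locally finite. For $g\ge0$,
\begin{equation}\label{laplace}
 \E\Bigl[\exp\sum_ig(\omega_i)\Bigr]\le\exp\int(e^g-1)\,d\nu.
\end{equation}
This is an equality in case (1). In case (2) it follows from independence and $1+v\le e^v$. In case (3), expand $\prod_i(1+(e^{g(\omega_i)}-1))$ and bound the correlation functions by Hadamard's inequality. Taking $g(y)=C(1+|y|)^{-\alpha}$ shows that $\sup_{[0,1]^d}V_\omega$ has an exponential moment. This gives Assumptions~\ref{Kato} and~\ref{moment}.

Define $V_\omega^r$ by replacing $W$ with $W1_{Q_r}$. On $[0,1]^d$ we have
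\[
 0\le V_\omega-V_\omega^r\le Cr^{-\alpha}\sum_ig_r(\omega_i),\qquad g_r(y)=(1+|y|/r)^{-\alpha}.
\]
As $\int(e^{g_r}-1)\,d\nu\le Cr^d$, it follows from \eqref{laplace} that the right hand side exceeds a suitable multiple of $r^{d-\alpha}$ with probability at most $e^{-r^d}$. A union bound over the cells of $Q_r$ gives (a) for any $\eta\in(0,\alpha-d)$.

The events $A_j$ in (b) are increasing in the point configuration, and they depend on the disjoint cubes $z_j+Q_{2r}$. So it suffices that the point process be negatively associated, which means that bounded increasing functionals of the configurations in two disjoint sets have nonpositive covariance. This is trivial in case (1). For case (3) it is proved in \cite{Lyo14}; see also \cite{LSY20}.

In case (2), reveal the points one at a time, and write the covariance as the sum of the covariances of the martingale increments. Given the earlier points, the two increments are $h(Y)-\E h(Y)$ and $h'(Y)-\E h'(Y)$. Here $Y$ is the position of the new point, and $h,h'\ge0$ are the conditional mean gains caused by adding it. They vanish off the two respective sets, so $hh'=0$ and each term is nonpositive.
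\end{proof}

For Poisson points and compactly supported $W$, the Lifshitz tail is known from \cite{DV75,Nak77}. Theorem~\ref{main} turns it into both halves of Sznitman's theorem \cite{Szn93}, whereas \cite{Fuk09b} recovers the upper bound. For $W(x)=\|x\|^{-\alpha}\wedge1$ with $d<\alpha<d+2$, the two-term expansions of $N$ and $u_\omega$ in \cite{Fuk11} are related exactly as in Remark~\ref{second}. For the perturbed lattice of \cite{Fuk09a}, the order of $\log u_\omega$ was found in \cite{Fuk09b}. Theorem~\ref{main} adds that the quenched constant exists if and only if the Lifshitz constant does, and that each determines the other.

\subsection{Clustered and screened wells}
Here we prove Theorem~\ref{optimal}. The potential consists of flat wells. Making the deep wells very wide keeps them far apart for a given value of $N$, and surrounding them with walls makes them hard to enter.

\medskip\noindent\emph{Construction.}
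Fix a large integer $k_0$. For $k\ge k_0$ set $v_k=1/\psi(k)\le1$ and
\[
 r_k=\begin{cases}\lceil e^{k/\beta}\rceil&\text{if }\beta<\infty,\\ k^b&\text{if }\beta=\infty,\end{cases}\qquad
 w_k=\begin{cases}r_k&\text{if }m\ge1,\\ 1&\text{if }m<1,\end{cases}
\]
where $b>1/L$ is an integer. In either case $r_k/\psi(k)\to\infty$. If $m\ge d$, put $h_k=1$. If $m<d$, put
\[
 g_k=\Bigl(\frac{e^kr_k}{k^2w_k}\Bigr)^{1/m},\qquad
 h_k=\begin{cases}g_k^2&\text{if }\X=\R^d,\\ e^{g_k}&\text{if }\X=\Z^d.\end{cases}
\]
In the case $m<d$, a comparison with \eqref{dstar} shows that
\begin{equation}\label{wallcost}
 w_kg_k=\exp\{k/d_*+o(k)\}.
\end{equation}

Declare each pair $(z,k)$ with $z\in\Z^d$ and $k\ge k_0$ \emph{active} with probability $e^{-k}r_k^{-d}$, independently of all others. We call $k$ its type. Its \emph{block}, \emph{well} and \emph{wall} are the sets of $y\in\X$ with, respectively,
\[
 |y-z|\le3r_k,\qquad|y-z|<r_k,\qquad r_k\le|y-z|\le r_k+2w_k.
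\]
An active pair of type $k$ is \emph{retained} if its block meets the block of no other active pair of type at least $k$. Retained blocks are disjoint. Given that a pair is active, it is retained with probability at least $1-13^d\sum_{j\ge k_0}e^{-j}\ge1/2$. Let $V_\omega=v_k$ in the retained wells of type $k$, let $V_\omega=h_k$ on their walls, and let $V_\omega=1$ elsewhere.

This field is a factor of an i.i.d.\ field, so it is stationary and ergodic. It is bounded if $m\ge d$. For $R\ge1$, a union bound gives
\begin{equation}\label{hit}
 \P(Q_R\text{ meets an active block of type}\ge k)\le Ce^{-k}(1+R^dr_k^{-d}).
\end{equation}
Hence every bounded set meets only finitely many active blocks, and $V_\omega$ is locally bounded.

\medskip\noindent\emph{Moments and mixing.}
An active wall of type $k$ meets $Q_3$ with probability at most $Ce^{-k}w_k/r_k$. So for $m<d$,
\[
 \E[\xi(0)^m]\le C+C\sum_ke^{-k}\frac{w_k}{r_k}\,g_k^m=C+C\sum_kk^{-2}<\infty.
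\]
The restriction of $V_\omega$ to a set $A$ is determined by the states of the pairs $(z,k)$ with $z$ within distance $9r_k$ of $A$. A pair that matters both for $Q_r$ and for the complement of $Q_{2r}$ must have $18r_k\ge r$, and there are at most $Cr_k^d$ such pairs of type $k$. The probability that one of them is active is at most
\[
 \varepsilon_r=C\sum_{k:\,18r_k\ge r}e^{-k}.
\]
If all these pairs are made inactive, the two restrictions become independent. Thus $V_\omega$ is strongly mixing at rate $3\varepsilon_r$. This is $O(r^{-\beta})$ if $\beta<\infty$, and $O(\exp\{-r^\gamma\})$ for any $\gamma<1/b$ if $\beta=\infty$.

\medskip\noindent\emph{The Lifshitz tail.}
Let $\lambda$ be small and $\ell=\lceil1/\lambda\rceil$, so that $\lambda'=\lambda+c_0\ell^{-2}\sim\lambda$. If $\lambda_1(Q_\ell)\le\lambda'$, then $Q_\ell$ meets a retained well with $v_k\le\lambda'$, whose type is at least $(1+o(1))\phi(1/\lambda)$. Lemma~\ref{ims} and \eqref{hit} give
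\[
 N(\lambda)\le C\ell^d\exp\{-(1+o(1))\phi(1/\lambda)\}.
\]
Conversely, fix $\e>0$ and let $k=\lceil(1+\e)\phi(1/\lambda)\rceil$. For small $\lambda$ we have $\ell\le r_k/2$. The events that $(z,k)$ is retained, for $|z|\le r_k/2$, are disjoint. So $Q_\ell$ lies in a retained well of type $k$ with probability at least $ce^{-k}$. In that case $\lambda_1(Q_\ell)\le v_k+C\ell^{-2}\le\lambda$, and \eqref{first} gives $N(\lambda)\ge c\ell^{-d}e^{-k}$. Since $\log\ell=o(\phi(1/\lambda))$, this proves \eqref{lif}.

\medskip\noindent\emph{The survival probability.}
Theorem~\ref{main} now gives $\limsup_{t\to\infty}\rho_\omega(t,x)\le(d/d_*)^{1/L}$. (If $\beta=\infty$, apply it with finite exponents tending to infinity.) For the opposite bound, fix $\theta>d_*$ and let $k=\lceil\theta\log t\rceil$. We show that almost surely, for some $\e>0$ and all large $t$,
\begin{equation}\label{goal}
 u_\omega(t,x)\le e^{-tv_k}+\exp\{-t^{1+\e}\}.
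\end{equation}
This yields $\liminf_{t\to\infty}\rho_\omega(t,x)\ge(d/\theta)^{1/L}$, and the theorem follows by letting $\theta\downarrow d_*$.

Suppose first that $m\ge d$, so that $d/d_*=1+d/\beta$. Choose $\theta_1\in(d_*,\theta)$ and put $R_k=e^{k/\theta_1}$. The bound \eqref{hit} with $R=R_k$ is summable in $k$. So almost surely $V_\omega\ge v_k$ on $Q_{R_k}$ for all large $k$. Since $R_k\ge t^{\theta/\theta_1}$, the second estimate in \eqref{exit} gives \eqref{goal}.

Suppose next that $m<d$. For large $k$, the point $x$ lies in no retained block of type at least $k$. Let $\sigma$ be the first time at which $|X_\sigma-z|=r_j+w_j$ for some retained pair $(z,j)$ with $j\ge k$. Let $\sigma'$ be the first later time at which the particle is at distance $w_j$ from $X_\sigma$. Before time $\sigma$ the particle has entered no retained well of type at least $k$, so $V_\omega(X_s)\ge v_k$. Between $\sigma$ and $\sigma'$ it stays in the wall of $(z,j)$, where $V_\omega=h_j\ge v_k$. Hence the paths with $\sigma'>t$, including those with $\sigma=\infty$, contribute at most $e^{-tv_k}$ to $u_\omega(t,x)$.

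The other paths have weight at most $e^{-h_j(\sigma'-\sigma)}$. For large $j$, the positive solution of $\Psi(\vartheta)=h_j$ satisfies $\vartheta\ge cg_j$. By the strong Markov property at $\sigma$ and the first estimate in \eqref{exit}, these paths contribute at most
\[
 2d\exp\Bigl\{-c\inf_{j\ge k}w_jg_j\Bigr\}=\exp\bigl\{-t^{\theta/d_*+o(1)}\bigr\},
\]
where we used \eqref{wallcost}. This proves \eqref{goal}, and with it Theorem~\ref{optimal}.\qed

\end{document}
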